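\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\sI}{\textsf{I}}
\newcommand{\sY}{\textsf{Y}}

\tikzset{bl/.style={blue,thick}, rd/.style={red,thick},
  blob/.style={circle,thick,fill=white,inner sep=1.5pt}}
\newcommand{\twocross}{%
\draw[rd] (-1,.25)--(-.45,0) .. controls (-.2,.25) and (.2,.25) .. (.45,0)--(1,.25);
\draw[bl] (-1,-.25)--(-.45,0) .. controls (-.2,-.25) and (.2,-.25) .. (.45,0)--(1,-.25);
\draw[bl] (-.45,0)--(-.45,1) (.45,0)--(.45,1);}

\begin{document}
\title{A Short Proof of Weave Realizability for $D$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
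Hughes proved that every sequence of mutations of the $D_n$ intersection quiver is realized by mutations of Legendrian weaves. We give a short proof of this theorem. Our 3-graphs are obtained by laying a trivalent graph with a single circuit over a fixed 3-graph with two vertices. Mutations then become Whitehead moves of the trivalent graph, except at a circuit of length at most two, where one local lemma suffices. No classification of quivers or triangulations is needed. The proof also shows that all of the resulting 3-graphs can be chosen sharp.
\end{abstract}

\maketitle

\section{Introduction}

Exact Lagrangian fillings of Legendrian links in the standard contact 3-sphere are closely tied to cluster algebras. For links of ADE type, Casals conjectured that Hamiltonian isotopy classes of fillings correspond to cluster seeds \cite[Conjecture 5.1]{Casals}. A natural way to produce the predicted fillings is to start with one of them and imitate each algebraic mutation by a geometric one. In $A$-type this works at once, because planar trivalent trees give fillings and mutation is the Whitehead move \cite{TZ}. In $D$-type it is a theorem of Hughes \cite{Hughes}. The purpose of this note is to prove that theorem in nearly the same way as in $A$-type.

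For $n\geq 4$, let $\lambda(D_n)$ be the $(-1)$-framed closure of the positive braid $\sigma_1^{n-2}\sigma_2\sigma_1^2\sigma_2(\sigma_1\sigma_2)^3$. Using the calculus of Casals and Zaslow \cite{CZ}, Hughes describes a filling of $\lambda(D_n)$ by a 3-graph $\Gamma_0(D_n)$, together with a basis $\{\gamma_i^{(0)}\}$ for the first homology of its weave. One basis element is a short \sY-cycle. The others are short \sI-cycles, and they form three arms of lengths $1$, $1$ and $n-3$ starting at the three ends of the \sY. The intersection quiver $Q(\Gamma_0(D_n),\{\gamma_i^{(0)}\})$ is thus an orientation of the $D_n$ Dynkin diagram. We use nothing else about $\Gamma_0(D_n)$, so our argument covers every orientation, as well as $n=3$.

A sequence of quiver mutations is \emph{weave realizable} if it is induced by successive Legendrian mutations of 3-graphs at the corresponding cycles, starting from $\Gamma_0(D_n)$. Reidemeister moves are allowed between the mutations, and the basis is carried along throughout.

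\begin{theorem}[Hughes]\label{main}
Every sequence of mutations of the quiver $Q(\Gamma_0(D_n),\{\gamma_i^{(0)}\})$ is weave realizable.
\end{theorem}

The difficulty is that quiver mutation cancels oriented 2-cycles, while weave mutation leaves the corresponding pairs of intersection points in place. Unless they are removed, a later mutation may produce an immersed cycle. Hughes calls a 3-graph \emph{sharp} if its basis has no such excess intersections, and he shows that they can be removed from any one cycle at a time. Our proof removes them from all cycles at once.

\begin{corollary}\label{cor}
After Reidemeister moves, the basis of each 3-graph constructed for Theorem \ref{main} consists of short \sI-cycles and at most two short \sY-cycles, any two of which meet at most once. In particular, these 3-graphs can be chosen sharp.
\end{corollary}

\begin{remark}
Hughes combines Theorem \ref{main} with microlocal monodromies to obtain an embedded filling of $\lambda(D_n)$ for every cluster seed. That deduction does not depend on how Theorem \ref{main} is proved, and we do not repeat it. \hfill$\Box$
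\end{remark}

Our method is to draw a trivalent graph $G$ with one circuit on top of an H-shaped 3-graph, so that the circuit surrounds the crossbar of the H. The Reidemeister moves say that $G$ slides freely over the two sides of the H. Any edge of $G$ other than a loop can therefore be made short and then flipped, as in $A$-type. This accounts for all mutations except two, which occur when the circuit has length one or two. Lemma \ref{local} handles these, and the same lemma shows that $\Gamma_0(D_n)$ is of the required form. Section \ref{prelim} recalls the weave calculus, and Section \ref{proofs} contains the proofs.

\subsection*{Related work}
The proof in \cite{Hughes} follows Vatne's classification of quivers of $D_n$-type \cite{Vatne}. It assigns normal forms to the four types and checks their mutations in twenty subcases. The local 3-graphs $H_{ij}$ below are modeled on its normal forms of Types II and III, where a flop is also used, but we rely on no result of that paper. An, Bae and Lee \cite{ABL} use Coxeter mutations to realize every seed of ADE type by a weave. As noted in \cite{Hughes}, their method is not shown to follow a prescribed sequence one mutation at a time. Casals and Gao \cite{CG} realize all mutation sequences, for all positive braids, by Lagrangian disk surgeries. Their proof uses rigid quivers with potential, and their theorem does not present the resulting fillings as weaves.

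The graph $G$ is dual to a triangulation of a once-punctured polygon, which is the model for $D$-type in \cite{FST,Schiffler}, and the color of the crossbar plays the role of the tagging at the puncture. Our choice of basis at a loop of $G$ is the one used at self-folded triangles in \cite{BS,IN}. These works motivate our definitions but do not enter the proofs.

\section{Preliminaries}\label{prelim}

This section fixes conventions and states the two results that we quote from \cite{CZ}.

\subsection{3-graphs and Weaves}
A \emph{3-graph} $\Gamma\subseteq\D^2$ is an embedded graph with blue and red edges. Each interior vertex is either trivalent and of one color, or hexavalent with alternating colors. It encodes a Legendrian surface $\La(\Gamma)\subseteq J^1\D^2$, its \emph{weave}. The front of the weave has three sheets. The lower two cross over blue edges and the upper two cross over red edges. The projection $\La(\Gamma)\to\D^2$ is a 3-fold cover, simply branched over the trivalent vertices.

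We call a red strand and a blue strand running side by side a \emph{rail}. An edge can cross a rail at a hexavalent vertex. It is then blue on the red side of the rail and red on the blue side. Conversely, any two opposite edges at a hexavalent vertex can be viewed as crossing the rail formed by the other four. In this language, the Reidemeister moves of Figure \ref{fig:moves} read as follows.
\begin{itemize}
\item[(Tw)] \emph{Candy twist.} A piece of an edge is pushed across a rail.
\item[(PT)] \emph{Push-through.} A trivalent vertex is pushed across a rail.
\item[(Fl)] \emph{Flop.} Two hexavalent vertices are joined by an edge, and on each side of this edge a trivalent vertex is adjacent to both. This configuration is replaced by its rotation through a quarter turn.
\end{itemize}
Each move may be used in either direction and with the colors exchanged. Two 3-graphs are \emph{equivalent} if they are related by these moves and planar isotopy.

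\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.72,font=\small]
\draw[rd] (-1,.15)--(1,.15);
\draw[bl] (-1,-.15)--(1,-.15) (-.45,1) .. controls (-.45,.3) and (.45,.3) .. (.45,1);
\node at (1.45,0) {$\leftrightarrow$}; \node at (1.45,-1.3) {Tw};
\begin{scope}[xshift=2.9cm]
\twocross
\draw[rd] (-.45,0) .. controls (-.45,-.9) and (.45,-.9) .. (.45,0);
\end{scope}
\begin{scope}[xshift=6cm]
\draw[rd] (-1,.25)--(0,0)--(1,.25) (0,0)--(0,-1);
\draw[bl] (-1,-.25)--(0,0)--(1,-.25) (0,0)--(0,.55) (-.45,1)--(0,.55)--(.45,1);
\node at (1.45,0) {$\leftrightarrow$}; \node at (1.45,-1.3) {PT};
\end{scope}
\begin{scope}[xshift=8.9cm]
\twocross
\draw[rd] (-.45,0) .. controls (-.45,-.4) and (-.25,-.5) .. (0,-.65)
  .. controls (.25,-.5) and (.45,-.4) .. (.45,0) (0,-.65)--(0,-1);
\end{scope}
\foreach \x/\t in {12/0,14.9/90}{
\begin{scope}[shift={(\x,0)},rotate=\t]
\draw[rd] (-.9,.9)--(0,.5)--(.9,.9) (0,.5)--(0,-.5) (-.9,-.9)--(0,-.5)--(.9,-.9);
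\draw[bl] (0,.5)--(.55,0)--(0,-.5)--(-.55,0)--cycle;
\draw[bl] (0,.5)--(0,1) (0,-.5)--(0,-1) (.55,0)--(1,0) (-.55,0)--(-1,0);
\end{scope}}
\node at (13.45,0) {$\leftrightarrow$}; \node at (13.45,-1.3) {Fl};
\end{tikzpicture}
\caption{The Reidemeister moves. In Tw and PT the rail is horizontal.}\label{fig:moves}
\end{figure}

\begin{theorem}[{\cite[Theorem 4.2]{CZ}}]\label{moves}
Each of these moves, performed in a disk $U$, changes the weave by a Legendrian isotopy supported over $U$. \hfill$\Box$
\end{theorem}

\subsection{Homology of Weaves}
An edge of $\Gamma$ lifts to two arcs, one in each of the sheets that cross over it. Orient each arc so that its sheet is the higher of the two on its left. The two arcs run in opposite directions, and they join up over a trivalent vertex.

A set of edges is \emph{balanced} if at each hexavalent vertex it contains no edge, two opposite edges, or the three edges of one color. The lifts of a balanced set add up to a 1-cycle, which we denote by the same letter. If the set reaches the boundary, then the cycle has endpoints, and we keep them fixed. A single edge joining two distinct trivalent vertices is a \emph{short \sI-cycle}. Three edges of one color joining a hexavalent vertex to three trivalent vertices form a \emph{short \sY-cycle}.

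The lifts of two edges $e,f$ at a trivalent vertex cross once over that vertex. We count this point as $+1$ in the intersection number $\langle e,f\rangle$ if $f$ follows $e$ counterclockwise, and as $-1$ otherwise. The opposite convention would only reverse all arrows in our quivers.

\begin{lemma}\label{transport}
Suppose that $\Gamma$ and $\Gamma'$ differ by one move in a disk $U$. Balanced sets in $\Gamma$ and $\Gamma'$ that agree outside $U$ define homology classes that correspond under the isotopy.
\end{lemma}

\begin{proof}
Their difference is a closed cycle in the part of the weave over $U$. By the Riemann--Hurwitz formula, this part consists of three disks for Tw, two disks for PT, and one disk for Fl.
\end{proof}

We will often use the following instance of the lemma.
\begin{itemize}
\item[($*$)] When a trivalent vertex $p$ is pushed through an adjacent hexavalent vertex, the \sY\ formed there by the three edges of the color of $p$ becomes a path running straight through both new hexavalent vertices.
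\end{itemize}

A \emph{marking} of $\Gamma$ is a list of classes $\gamma_1,\dots,\gamma_n\in H_1(\La(\Gamma);\Z)$. Its \emph{intersection quiver} is the quiver with exchange matrix $\langle\gamma_i,\gamma_j\rangle$. An equivalence of marked 3-graphs is required to carry one marking to the other.

\subsection{Mutations of 3-graphs}
Suppose that $\gamma_k$ is a short \sI-cycle, given by an edge $e$. We call it \emph{sharp} if every other $\gamma_i$ is given by a balanced set that omits $e$ and contains at most one of the four half-edges adjacent to $e$. The \emph{mutation} at $\gamma_k$ is then the Whitehead move, which contracts $e$ and expands the resulting vertex in the other direction. The new edge gives the $k$th cycle of the new marking, and every other cycle keeps its set of edges.

\begin{theorem}[{\cite[Theorem 1.2 and Section 7.3]{CZ}}]\label{mutation}
This operation changes the weave by the Legendrian mutation along $\gamma_k$, and it changes the intersection quiver by the quiver mutation $\mu_k$. \hfill$\Box$
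\end{theorem}

Over a disk around $e$, both weaves consist of a disk and an annulus with core $\gamma_k$. For a suitable identification of the two annuli, the new classes are given by the usual formulas $-\gamma_k$ and $\gamma_i+\max(0,\langle\gamma_i,\gamma_k\rangle)\gamma_k$. In particular, mutation takes a basis to a basis.

\section{Proof of Main Results}\label{proofs}

We now define a class of marked 3-graphs that contains $\Gamma_0(D_n)$ and is closed under mutation, up to equivalence. Everything takes place in a disk $D\subseteq\D^2$, and the part of a 3-graph outside $D$ is never changed.

\begin{definition}\label{overlay}
A \emph{frame} in $D$ consists of two disjoint rails with ends on $\partial D$, whose facing strands have the same color, and one edge of that color joining the facing strands. This edge is the \emph{rung}.

Let $G\subseteq D$ be a connected trivalent graph with $n\geq2$ \emph{legs}, that is, edges ending on $\partial D$. Suppose that $G$ is transverse to the rails and disjoint from the rung, and that it has exactly one circuit, which surrounds the rung. The \emph{overlay} of $G$ is the union of $G$ and the frame, with a hexavalent vertex at each crossing. Thus $G$ has the color opposite to the rung between the rails, and the color of the rung elsewhere.

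The pieces of an edge $e$ of $G$ form a balanced set $\gamma_e$. We mark the overlay by the cycles $\gamma_e$ of the internal edges, in any order, with one exception. If the circuit is a loop $r$, and $s$ is the other edge at its vertex, then we use $\gamma_r+\gamma_s$ in place of $\gamma_r$. We call $s$ the \emph{stem}. \hfill$\Box$
\end{definition}

The graph $G$ is a circuit with trees attached on the outside, and it has $n$ internal edges. Figures \ref{fig:local}(d) and \ref{fig:flop}(c) show overlays with $n=2$.

\begin{lemma}\label{slide}
An isotopy of $G$ in the complement of the rung, fixed on $\partial D$, does not change the equivalence class of the marked overlay.
\end{lemma}

\begin{proof}
Regard the rails as thin arcs, and keep the three angles at each vertex of $G$ equal. A generic isotopy changes the overlay only when an edge becomes tangent to a rail or a vertex crosses one. These events are the moves Tw and PT. By Lemma \ref{transport}, they take each $\gamma_e$ to $\gamma_e$.
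\end{proof}

Short circuits require a second picture. Take two horizontal rails with their blue strands facing, and join them by \emph{two} rungs, $\alpha$ on the left and $\beta$ on the right. Between the rungs, draw a vertical edge that crosses the upper rail at $N$ and the lower rail at $S$. Call its upper end $y$ and its lower end $y'$. We denote this 3-graph by $H_{00}$. Whitehead moves at $\alpha$, at $\beta$, or at both give 3-graphs $H_{10}$, $H_{01}$ and $H_{11}$, in which we keep the names $\alpha$ and $\beta$. See Figures \ref{fig:local}(a) and \ref{fig:flop}(a). In each $H_{ij}$, let $\eta$ and $\eta'$ be the sets of three blue edges at $N$ and at $S$.

\begin{lemma}\label{local}
Each $H_{ij}$ is equivalent to an overlay with the same four rail ends and with legs $y,y'$. The equivalence takes $\eta,\eta'$ to $\gamma_y,\gamma_{y'}$, and it takes $\alpha,\beta$ to the two cycles of the marking. For $H_{00}$ and $H_{10}$, the rung is blue and the circuit has length two and one, respectively.
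\end{lemma}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1,font=\small]
% (a)
\foreach \s in {1,-1}{\begin{scope}[yscale=\s]
\draw[rd] (-2,1.6)--(0,1)--(2,1.6) (0,1)--(0,0);
\draw[bl] (0,2)--(0,1)--(1.1,.45)--(2,.7) (1.1,.45)--(1.1,0) (0,1)--(-1.1,0)--(-2,.7);
\end{scope}}
\node[blob,draw=blue] at (-1.1,0) {$X$};
\node at (.25,1.35) {$N$}; \node at (.25,-1.35) {$S$};
\node at (1.1,.72) {$p$}; \node at (1.1,-.75) {$p'$}; \node at (1.35,0) {$\beta$};
\node at (-.22,1.85) {$y$}; \node at (-.25,-1.85) {$y'$};
\node at (-2.5,1.9) {(a)};
% (b)
\begin{scope}[xshift=6cm]
\foreach \s in {1,-1}{\begin{scope}[yscale=\s]
\draw[rd] (-2,1.6)--(-.9,1.35)--(1.1,1.05)--(2,1.6)
  (-.9,1.35)--(-.5,.5) .. controls (-.65,.35) and (-.7,.15) .. (-.7,0)
  (-.5,.5) .. controls (.4,.3) and (1.1,.3) .. (1.1,1.05);
\draw[bl] (1.1,2)--(1.1,1.05)--(2,.7)
  (1.1,1.05) .. controls (.4,.85) and (-.2,1) .. (-.5,.5)
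  .. controls (-.35,.35) and (-.3,.15) .. (-.3,0)
  (-.5,.5) .. controls (-.9,.55) and (-1.1,.4) .. (-1.4,0)--(-2,.7);
\end{scope}}
\node[blob,draw=blue] at (-1.4,0) {$X$};
\node at (-.85,.72) {$a$}; \node at (-.88,-.72) {$a'$};
\node at (.92,1.3) {$c$}; \node at (.9,-1.32) {$c'$};
\node at (-.85,1.6) {$q$}; \node at (-.85,-1.62) {$q'$};
\node at (1.32,1.85) {$y$}; \node at (1.35,-1.85) {$y'$};
\node at (-2.5,1.9) {(b)};
\end{scope}
% (c)
\begin{scope}[yshift=-4.7cm]
\foreach \s in {1,-1}{\begin{scope}[yscale=\s]
\draw[rd] (-2,1.6)--(-.9,1.35)--(1.1,1.05)--(2,1.6)
  (-.9,1.35)--(-.5,.5) .. controls (-.65,.35) and (-.7,.15) .. (-.7,0)
  (-.5,.5) .. controls (0,.5) and (.2,.35) .. (.55,0)
  .. controls (.9,.35) and (1.1,.6) .. (1.1,1.05);
\draw[bl] (1.1,2)--(1.1,1.05)--(2,.7)
  (1.1,1.05) .. controls (.4,.85) and (-.2,1) .. (-.5,.5)
  .. controls (-.35,.35) and (-.3,.15) .. (-.3,0)
  (-.5,.5)--(-2,.7);
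\end{scope}}
\node[blob,draw=red] at (.55,0) {$X$};
\node at (-.88,.76) {$a$}; \node at (-.92,-.78) {$a'$};
\node at (.92,1.3) {$c$}; \node at (.9,-1.32) {$c'$};
\node at (-.85,1.6) {$q$}; \node at (-.85,-1.62) {$q'$};
\node at (1.32,1.85) {$y$}; \node at (1.35,-1.85) {$y'$};
\node at (-2.5,1.9) {(c)};
\end{scope}
% (d)
\begin{scope}[xshift=6cm,yshift=-4.7cm]
\foreach \s in {1,-1}{\begin{scope}[yscale=\s]
% the frame
\draw[rd] (-2,1.6)--(-1.3,1) .. controls (-.9,1.3) and (-.3,1.3) .. (.1,1)
  .. controls (.4,1.2) and (.9,1.2) .. (1.2,1)--(2,1.6);
\draw[bl] (-2,.7)--(-1.3,1)--(-.6,.65)--(.1,1)
  .. controls (.4,.8) and (.9,.8) .. (1.2,1)--(2,.7) (-.6,.65)--(-.6,0);
% the graph G
\draw[rd] (-1.3,1)--(-1.3,0)
  (.1,1) .. controls (.1,.6) and (.3,.35) .. (.65,0)
  .. controls (1,.35) and (1.2,.6) .. (1.2,1);
\draw[bl] (-1.3,1) .. controls (-1.3,2.1) and (.1,2.1) .. (.1,1) (1.2,1)--(1.2,2);
\end{scope}}
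\node[blob,draw=red] at (.65,0) {$X$};
\node at (-1.5,0) {$r$};
\node at (1.42,1.85) {$y$}; \node at (1.45,-1.85) {$y'$};
\node at (-2.5,1.9) {(d)};
\end{scope}
\end{tikzpicture}
\caption{From $H_{i0}$ to an overlay. The disk $X$ contains the edge $\alpha$, which is vertical for $i=0$ and horizontal for $i=1$.}\label{fig:local}
\end{figure}

\begin{proof}
We treat $H_{00}$ and $H_{10}$ together, following Figure \ref{fig:local}. Let $X$ be a small disk around $\alpha$, and let $p,p'$ be the ends of $\beta$. Primes denote mirror images in the lower half of the picture. Each of the following steps consists of two push-throughs.

\smallskip
(a)$\to$(b). Push $p$ through $N$ and $p'$ through $S$. Then $p$ becomes a red vertex $q$, and $N$ is replaced by two hexavalent vertices $a$ and $c$, where $c$ is the one on $y$. In clockwise order, starting with a red edge, the edges at $a$ lead to $q,c,c,a',a',X$.

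(b)$\to$(c). The two edges from $a$ to $a'$ lie on a vertical rail, which is crossed by the two right-hand edges of $X$. Slide $X$ across this rail, and call the two new crossings $a,a'$ again.

(c)$\to$(d). Push $q$ through $a$ and $q'$ through $a'$.

\smallskip
The result is an overlay with a blue rung. The two left-hand edges of $X$ close up to an edge $r$ around the rung, and the two right-hand edges are the legs $y,y'$. For $i=0$, the edges $r$ and $\alpha$ form a circuit of length two. For $i=1$, the edge $r$ is a loop with stem $\alpha$.

We follow the cycles using Lemma \ref{transport}. The cycle $\alpha$ remains the edge in $X$. By ($*$), the cycle $\eta$ becomes the straight path from $X$ to $y$ in (b), so it ends up as $\gamma_y$. Likewise $\eta'$ ends up as $\gamma_{y'}$.

The cycle $\beta$ becomes the straight path $q\,a\,a'q'$ in (b). Let $\rho$ be the set of five red edges at $a$ and $a'$ in (c). By ($*$), it becomes $\gamma_r$ in (d). The sets $\beta$ and $\rho$ agree outside the disk in which $X$ slides, and the first homology of the weave over that disk is generated by $\alpha$. Hence $\beta=\rho+m\alpha$ for some $m\in\Z$. At the vertex $p$ in (a) we read off $\langle\eta,\beta\rangle=1$. Inside $X$ in (c) we read off
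\[
\big(\langle\eta,\rho\rangle,\langle\eta,\alpha\rangle\big)=
\begin{cases}(1,-1)&\text{if } i=0,\\ (0,1)&\text{if } i=1.\end{cases}
\]
Therefore $m=i$. So $\beta$ ends up as $\gamma_r$ for $i=0$ and as $\gamma_r+\gamma_\alpha$ for $i=1$, as Definition \ref{overlay} requires.

The case of $H_{01}$ follows by rotating $H_{10}$ through a half turn.

For $H_{11}$, see Figure \ref{fig:flop}. Apply a flop at the edge $NS$. By Lemma \ref{transport}, the cycles $\eta,\eta'$ become the edges $y,y'$, and $\alpha,\beta$ become the blue \sY-cycles at the two hexavalent vertices. Now push the outer end of each \sY\ through its hexavalent vertex. This gives an overlay with vertical rails, a red rung and a circuit of length two. By ($*$), the cycles $\alpha$ and $\beta$ become the two edges of the circuit.
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.85,font=\small]
\foreach \s in {1,-1}{\foreach \t in {1,-1}{
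\begin{scope}[xscale=\t,yscale=\s]
\draw[rd] (0,0)--(0,1)--(2,1.6);
\draw[bl] (0,2)--(0,1)--(.8,0)--(1.4,0)--(2,.7);
\end{scope}
\begin{scope}[xshift=5cm,xscale=\t,yscale=\s]
\draw[rd] (0,0)--(.8,0)--(2,1.6);
\draw[bl] (0,2)--(0,1)--(.8,0)--(1.4,0)--(2,.7);
\end{scope}
\begin{scope}[xshift=10cm,xscale=\t,yscale=\s]
% the frame
\draw[rd] (0,0)--(.55,0)--(1,.7) .. controls (1,1.3) and (1.5,1.5) .. (2,1.6);
\draw[bl] (2,.8)--(1,.7) .. controls (1.15,.45) and (1.2,.2) .. (1.2,0);
% the graph G
\draw[bl] (0,2)--(0,1.1)--(1,.7);
\draw[rd] (1,.7) .. controls (1.5,.5) and (1.7,.3) .. (1.7,0);
\end{scope}}}
\node at (.28,1.38) {$N$}; \node at (.28,-1.38) {$S$};
\node at (-1.1,.25) {$\alpha$}; \node at (1.1,.28) {$\beta$};
\node at (0,-2.45) {(a)}; \node at (5,-2.45) {(b)}; \node at (10,-2.45) {(c)};
\node at (2.5,0) {$\to$}; \node at (7.5,0) {$\to$};
\end{tikzpicture}
\caption{From $H_{11}$ to an overlay, by a flop and two push-throughs.}\label{fig:flop}
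\end{figure}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{mutation} and induction on the length of the mutation sequence, it suffices to prove the following statement.

\begin{theorem}\label{technical}
\leavevmode
\begin{enumerate}
\item[i.] The 3-graph $\Gamma_0(D_n)$, marked by $\{\gamma_i^{(0)}\}$, is equivalent to an overlay.
\item[ii.] Let $\gamma$ be any cycle in the marking of an overlay. Then there is an equivalence that makes $\gamma$ a sharp short \sI-cycle, after which mutation at $\gamma$ gives a marked 3-graph that is again equivalent to an overlay.
\end{enumerate}
\end{theorem}

\begin{proof}
All of our constructions are symmetric in the two colors, so we may assume that the \sY-cycle in (i) and the rung in (ii) are blue.

\smallskip
\textbf{The initial 3-graph.} Let $N$ be the center of the \sY-cycle, and take a thin disk around the union of the basis cycles. The red edge leaving $N$ between two arms of length one exits this disk between two blue edges, one from each of these arms. A candy twist on these three parallel edges creates two hexavalent vertices. Enlarge the disk to include the nearer one, $S$, and call the result $D$. Each of the two arms is now a blue edge whose four adjacent half-edges lead, in cyclic order, to $N$, to $S$, and twice to $\partial D$. So the 3-graph in $D$ is some $H_{ij}$ with a blue tree attached at $y$. Its marking consists of $\alpha$, $\beta$, $\eta$ and the internal edges of the tree. Lemma \ref{local} turns it into a marked overlay, which proves (i).

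\smallskip
For (ii), consider the overlay of a graph $G$. If the circuit has length two, we call its two edges \emph{exceptional}. If it is a loop, we call the loop and its stem exceptional. All other internal edges are \emph{ordinary}.

\smallskip
\textbf{Ordinary edges.} Let $\gamma=\gamma_e$ with $e$ ordinary. By Lemma \ref{slide}, we may shrink $e$ until it misses the rails, so that $\gamma$ is a short \sI-cycle. The four half-edges adjacent to $e$ belong to four different edges of $G$, since otherwise $e$ would be a stem or would lie on a circuit of length two. In particular none of them belongs to a loop, and $\gamma$ is sharp. Mutation at $\gamma$ is a Whitehead move of $G$ away from the frame. The new graph is connected and has one circuit, which still surrounds the rung. Because the four edges are different, the move neither creates nor destroys a loop, and an existing loop keeps its stem. Hence the mutated marking is the marking of the new overlay.

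\smallskip
\textbf{Exceptional edges.} Let $\gamma$ be one of the two remaining cycles. The exceptional edges span two vertices and are joined to the rest of $G$ by two edges $y,y'$. These are distinct, because $G$ has only one circuit. Thus a disk around the exceptional edges and the face they enclose meets $G$ in the plane graph that is laid over the frame in Figure \ref{fig:local}(d), for $i=0$ or $i=1$. By Lemma \ref{slide}, we may assume that the overlay agrees with that figure in a disk $U$ around the rung.

Use Lemma \ref{local} to replace the contents of $U$ by $H_{i0}$. Now $\gamma$ is one of the disjoint short \sI-cycles $\alpha$ and $\beta$. Any further cycle of the marking that enters $U$ does so as $\eta$ or as $\eta'$, and so contains exactly one half-edge adjacent to $\gamma$. Therefore $\gamma$ is sharp. Mutation at $\gamma$ replaces $H_{i0}$ by another of the four 3-graphs $H_{jk}$, with its own cycles $\alpha,\beta,\eta,\eta'$. Apply Lemma \ref{local} once more to replace this by an overlay in $U$. It has the same rail ends and legs as before, so it joins the part outside $U$ to form an overlay in $D$. By the same lemma, the mutated marking is the marking of this overlay.
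\end{proof}

\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{technical}, it suffices to consider the overlay of a graph $G$.

Suppose first that the circuit has length at least three. By Lemma \ref{slide}, we may place all vertices and internal edges of $G$ between the rails, except for two arcs that pass around the two ends of the rung. We choose these arcs on different edges of the circuit. Undo a push-through at each end of the rung, as in passing from (d) to (c) in Figure \ref{fig:local}. By ($*$), the two chosen edges become short \sY-cycles, and all other internal edges are short \sI-cycles. Any two of these cycles meet at most once, because $G$ has no loops or multiple edges.

If the circuit has length at most two, place it as in Figure \ref{fig:local}(d). Shrink the trees attached at $y$ and $y'$ so that only legs cross the rails outside that picture, and pass to $H_{00}$ or $H_{10}$. The edges $y$ and $y'$, when they are internal, give short \sY-cycles, and all other cycles are short \sI-cycles. In both of these 3-graphs, any two of $\alpha,\beta,\eta,\eta'$ meet at most once. The remaining cycles are edges of two disjoint trees, so the same holds for the whole basis. \hfill$\Box$

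\subsection{Further Study}
Quivers of affine $D$-type come from twice-punctured polygons \cite{FST}. This suggests laying a trivalent graph with two independent circuits over two frames in a 4-graph. One would have to control the crossings between the frames, and we have not done so.

\begin{thebibliography}{ABL22}

\bibitem[ABL22]{ABL} B.~H. An, Y.~Bae and E.~Lee, \emph{Lagrangian fillings for Legendrian links of finite or affine Dynkin type}, arXiv:2201.00208.

\bibitem[BS15]{BS} T.~Bridgeland and I.~Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 155--278.

\bibitem[Cas22]{Casals} R.~Casals, \emph{Lagrangian skeleta and plane curve singularities}, J. Fixed Point Theory Appl. \textbf{24} (2022).

\bibitem[CG24]{CG} R.~Casals and H.~Gao, \emph{A Lagrangian filling for every cluster seed}, Invent. Math. \textbf{237} (2024); arXiv:2308.00043.

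\bibitem[CZ22]{CZ} R.~Casals and E.~Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. \textbf{26} (2022), 3589--3745; arXiv:2007.04943.

\bibitem[FST08]{FST} S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[Hug23]{Hughes} J.~Hughes, \emph{Weave-realizability for $D$-type}, Algebr. Geom. Topol. \textbf{23} (2023), 2735--2776; arXiv:2101.10306.

\bibitem[IN14]{IN} K.~Iwaki and T.~Nakanishi, \emph{Exact WKB analysis and cluster algebras}, J. Phys. A \textbf{47} (2014); arXiv:1401.7094.

\bibitem[Sch08]{Schiffler} R.~Schiffler, \emph{A geometric model for cluster categories of type $D_n$}, J. Algebraic Combin. \textbf{27} (2008), 1--21.

\bibitem[TZ18]{TZ} D.~Treumann and E.~Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1289--1345.

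\bibitem[Vat10]{Vatne} D.~F. Vatne, \emph{The mutation class of $D_n$ quivers}, Comm. Algebra \textbf{38} (2010), 1137--1146.

\end{thebibliography}

\end{document}
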